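# Lee–Yang zeros for hierarchical lattices: sharp regularity of the limiting distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher, Lyubich and Roeder proved that the Lee–Yang zeros of the Ising ferromagnet on the Diamond Hierarchical Lattice (DHL) have an absolutely continuous limiting distribution. They left open whether its density is continuous. We show that the density is unbounded at every temperature above the critical one, and we find its exact size. The largest mass of an arc of length $\delta$ is of order $(\log 1/\delta)^{-2}$, and the largest mass of a Borel set of measure $\delta$ is of order $(\log 1/\delta)^{-1}$. The first law holds for every symmetric hierarchical lattice whose marked vertices are non-adjacent and have valence at least two, with $2$ replaced by the dimension of the lattice. The second holds, with an explicit exponent, for all generalized diamonds. Absolute continuity itself is not universal: we give a 2-connected generating graph for which the distribution has a singular continuous part.

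## 1. Introduction

### 1.1. Distribution of Lee–Yang zeros

The partition function of an Ising ferromagnet on a finite graph is a polynomial in a field-like variable $z$. Its coefficients depend on a temperature-like variable $t\in[0,1]$. By the theorem of Lee and Yang [LY], its zeros lie on the unit circle $\mathbb T$. Along a growing sequence of graphs the zeros often have a limiting distribution $\mu_t$. The free energy is then essentially the logarithmic potential of $\mu_t$, so the regularity of this measure governs the singularities of the model at imaginary fields.

We measure regularity by two moduli:
$$\omega_t(\delta)=\sup\{\mu_t(I): I \text{ an arc},\ |I|\le\delta\},\qquad \omega_t^*(\delta)=\sup\{\mu_t(X): X\text{ Borel},\ |X|\le\delta\}.$$
The first tends to $0$ with $\delta$ exactly when $\mu_t$ has no atoms. The second does so exactly when $\mu_t$ is absolutely continuous. In that case we write $d\mu_t=\rho_t\,d\phi/2\pi$, where $z=e^{i\phi}$.

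### 1.2. Hierarchical models

Hierarchical lattices go back to Berker and Ostlund [BO]. Let $\Gamma$ be a finite connected graph, with multiple edges allowed and without loops. Assume, as in [BLR2], that it has two marked vertices $a,b$ which are interchanged by an automorphism. Let $\Gamma_0$ be a single edge, and obtain $\Gamma_{n+1}$ by substituting $\Gamma$ for each edge of $\Gamma_n$. Put
$$E=\text{number of edges of }\Gamma,\qquad d=\deg a,\qquad \ell=\operatorname{dist}(a,b).$$
**We assume throughout that $d\ge2$ and $\ell\ge2$.** Two exponents will appear:
$$D=\frac{\log E}{\log \ell},\qquad \gamma=\frac{\log (E/d)}{\log \ell}.$$
The first is the dimension of the lattice.

We call $\Gamma$ a *generalized diamond* if it consists of $d$ internally disjoint paths from $a$ to $b$. Paths of equal length give the Migdal–Kadanoff lattices, for which $\gamma=1$. Two paths of length two give the DHL, for which $D=2$.

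As in [BLR1], the field acts on each vertex in proportion to its valence. Up to a monomial, the partition function is
$$Z_n(z,t)=\sum_{S} t^{|\partial S|}\prod_{v\in S}z^{\deg v}.$$
Here $S$ runs over the sets of vertices of $\Gamma_n$ (the minus spins), and $\partial S$ is the set of edges leaving $S$. The critical temperature $t_c<1$ is the threshold above which zero-field renormalization flows to $t=1$; see §4.3.

The DHL was studied by Bleher and Žalys [BZ] and then by Bleher, Lyubich and Roeder [BLR1]. The main theorem of [BLR1] says that $\mu_t$ is absolutely continuous for $t<1$, with a positive smooth density for $t<t_c$. For $t>t_c$ the density is smooth on an open dense set $O_t$ and vanishes on its complement. That theorem gives no bound on the density above $t_c$.

Later, Kaschner and Roeder [KR] studied the failure of real analyticity for the DHL. The paper [BLR2] established limiting distributions of zeros for several other hierarchical lattices. For the Cayley tree, Chio, He, Ji and Roeder [CHJR] showed that $\mu_t$ is not absolutely continuous.

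**Main Theorem (physical version).** *For $t\in[0,1)$ the zeros of $Z_n(\cdot,t)$ have a limiting distribution $\mu_t$, and it has no atoms. Let $t\in(t_c,1)$.*

1. *For every $\Gamma$, as $\delta\to0$,*
$$\omega_t(\delta)\asymp(\log 1/\delta)^{-D},\qquad \omega_t^*(\delta)\ge c\,(\log 1/\delta)^{-\gamma}.$$

2. *If $\Gamma$ is a generalized diamond, then $\mu_t$ is absolutely continuous and, as $\delta\to0$ and $\lambda\to\infty$,*
$$\omega_t^*(\delta)\asymp(\log 1/\delta)^{-\gamma},\qquad \mu_t\{\log\rho_t>\lambda\}\asymp\lambda^{-\gamma}.$$
*In particular, for $p>0$ the integral $\int\rho_t(\log^+\rho_t)^p\,d\phi$ is finite if and only if $p<\gamma$.*

3. *If $\Gamma$ is the hexagon with two opposite edges doubled, marked as in §7, then $\mu_t$ gives positive mass to a set of Hausdorff dimension zero. This mass tends to $1$ as $t\to1$.*

*The upper bounds in (1) and (2), and the absolute continuity in (2), hold for all $t\in[0,1)$.*

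Thus the DHL density above $t_c$ lies in no $L^p$ with $p>1$, and not even in $L\log L$. The upper bound in (1) is an analogue of the log-Hölder continuity of the density of states proved by Craig and Simon [CS], although the proof is different.

Neither standing assumption can be dropped. If $\ell=1$, there is no high temperature phase, by (3.1) below. The linear chain has $d=1$ and a Hölder continuous distribution.

### 1.3. Renormalization dynamics

The renormalization transformation $\mathcal R$ of the DHL acts on the cylinder $\mathbb T\times[0,1]$. Write $\mathcal R^n(\phi,t)=(\phi_n,t_n)$. In [BLR1] the set $O_t$ is identified with the slice of the basin of the bottom $\{t=0\}$. This basin contains "stable tongues" that reach the top $\{t=1\}$, while the basin of the top consists of "hairs".

Problem G.4 of [BLR1] asks whether the horizontal expansion of $\mathcal R^n$ has exponential rate at most $4$, which would give continuity of $\rho_t$. Problem G.2 asks whether stable tongues are bounded by hairs. Both answers are negative.

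**Main Theorem (dynamical version).** *Consider the DHL.*

1. *For every $t\in(t_c,1)$,*
$$\max_{\phi}\ \limsup_{n\to\infty}\frac1n\log\log\frac{\partial\phi_n}{\partial\phi}=\log2 .$$

2. *Let $(\phi,t)$, with $t<1$, lie in the basin of the top. Then each of the intervals $(\phi-\delta,\phi)$ and $(\phi,\phi+\delta)$, for any $\delta>0$, contains a compact interval on which $\rho_t$ is unbounded. Consequently, below the top, the boundary of a stable tongue never meets the basin of the top.*

The mechanism is as follows. Near the top, $\mathcal R$ multiplies the angle by $d$ and raises $1-t$ to the power $\ell$. After $n$ steps, the image of a circle $\{t=\text{const}\}$ passes about $d^n$ times within $\exp(-c\ell^n)$ of a point of indeterminacy. Each passage concentrates a mass of order $E^{-n}$ on a doubly exponentially short arc.

The Böttcher coordinate, the tongues, and the use of a curve mapped to the bottom to prove absolute continuity all come from [BLR1]. The relevance of the indeterminacy points to the high temperature zeros was also observed by De Simoi [DeS].

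### 1.4. Structure of the paper

In §2 we prove a quantitative Lee–Yang lemma and define the renormalization. In §3 we construct $\mu_t$ and bound $\omega_t$ from above. The lower bounds are proved in §4. Generalized diamonds are treated in §5, the dynamical version in §6, and the hexagon in §7.

### 1.5. Basic notation

Lebesgue measure is denoted by $|X|$, and $A\asymp B$ means that $A/B$ stays between two positive constants. The constants $c,C>0$ may change from line to line. They may depend on $\Gamma$ and on the initial temperature. An *interior* vertex is one other than $a,b$. For a point $x=(\phi,t)$ we put $r=\operatorname{artanh}|t|$.

## 2. Description of the model

### 2.1. Pinned spins

Let $G$ be a finite connected graph. Give each edge a parameter $t_e\in(-1,1)$ and each vertex a variable $w_v$. Set
$$P(w)=\sum_S\prod_{e\in\partial S}t_e\prod_{v\in S}w_v .$$
For a set $A$ of vertices, let $P^A$ be obtained by putting $w_u=0$ for $u\in A$. For $v\notin A$ write
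$$P^A=P^{A\cup\{v\}}+w_vP_v=P^{A\cup\{v\}}(1+\zeta_v).$$

We use the contraction lemma of Asano [A], in the form given by Ruelle [R]: *if $c_0+c_1x+c_2y+c_3xy\ne0$ for $|x|<R_1$, $|y|<R_2$, then $c_0+c_3w\neq0$ for $|w|<R_1R_2$.*

**Lemma 2.1.** *Let $A\ne\emptyset$ and let all $|w_u|\le1$. Then $P^A\neq0$. For every simple path from $A$ to a vertex $v\notin A$,*
$$\operatorname{artanh}|\zeta_v|\le\sum_{e\in\text{path}}\operatorname{artanh}|t_e| .$$

*Proof.* The polynomial $P$ is obtained from the product of the edge polynomials $1+t_e(x+y)+xy$ by contracting all variables attached to the same vertex. Put $r_e=\operatorname{artanh}|t_e|$. For $|x|<1$,
$$\Big|\frac{t_e+x}{1+t_ex}\Big|\le\tanh(r_e+\operatorname{artanh}|x|).$$
So an edge polynomial has no zeros in the bidisc of radii $(1,1)$. It also has none in the bidisc of radii $(\tanh u,\coth(u+r_e))$, for any $u>0$.

Let $e_1,\dots,e_k$ be the path, and let $s_j=r_{e_1}+\dots+r_{e_j}$. Give $e_j$ the radii $(\tanh(u+s_{j-1}),\coth(u+s_j))$, and give all other edges the radii $(1,1)$. By contraction, $P$ has no zeros in the polydisc with radius $\tanh u$ at the start of the path, $\coth(u+s_k)$ at $v$, and $1$ elsewhere.

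Set the variables of $A$ equal to zero and let $u\to0$. This gives $|P_v|\le\tanh(s_k)|P^{A\cup\{v\}}|$ on the open unit polydisc, and hence on the closed one. Finally, $P^A=1$ when $A$ contains all vertices, so $P^A\ne0$ by downward induction on $A$. ∎

In particular, $P^A$ is a product of factors $1+\zeta$ with $|\zeta|<1$, one for each vertex outside $A$. So the branch of $\arg P^A$ vanishing at $w=0$ is bounded by $\pi/2$ times the number of vertices.

### 2.2. Migdal–Kadanoff renormalization

Suppose that $G$ has $e$ edges and two marked vertices interchanged by an automorphism. Take all edge parameters equal to $t$, and $w_v=z^{\deg v}$. Let $U,V,W$ be the parts of $P$ in which $S\cap\{a,b\}$ equals $\emptyset$, $\{b\}$, $\{a,b\}$, respectively. The partition function is $U+2V+W$.

Let $z=e^{i\phi}$. Passing to the complement of $S$ gives $W=z^{2e}\bar U$ and $V=z^{2e}\bar V$. By Lemma 2.1, $U\neq0$ and $|V|<|U|$. We may therefore define a real analytic self-map of the strip $\mathbb R\times(-1,1)$ by
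$$\mathcal R_G(\phi,t)=(\phi^G,t^G)=\big(e\phi-\arg U,\ z^{-e}V/|U|\big).$$
It satisfies
$$(U,V,W)=U\cdot(1,\ t^Ge^{i\phi^G},\ e^{2i\phi^G}).\tag{2.1}$$
A single edge has the weights $(1,tz,z^2)$. Hence, if $G[H]$ is obtained by substituting $H$ for the edges of $G$, then $\mathcal R_{G[H]}=\mathcal R_G\circ\mathcal R_H$. The branches of the argument agree because they agree at $t=0$.

The function $\phi^G$ is odd in $\phi$, and
$$\phi^G(\phi+\pi,-t)=\phi^G(\phi,t)+e\pi,\qquad t^G(\phi+\pi,-t)=(-1)^e\,t^G(\phi,t).\tag{2.2}$$
Differentiating $\arg U$ gives
$$\partial_\phi\phi^G=\deg a+\sum_{v\text{ interior}}\frac{\deg v}{2}\cdot\frac{1-|\zeta_v|^2}{|1+\zeta_v|^2},\tag{2.3}$$
where the $\zeta_v$ correspond to $A=\{a,b\}$. In particular $\phi^G$ is strictly increasing in $\phi$.

From now on $\mathcal R=\mathcal R_\Gamma$, so that $\mathcal R^n=\mathcal R_{\Gamma_n}$. We write $x_n=(\phi_n,t_n)=\mathcal R^nx$ and $r_n=\operatorname{artanh}|t_n|$. The polynomials associated with $\Gamma_n$ are $U_n,V_n,W_n$. For the DHL, $\mathcal R$ is the lift of the map studied in [BLR1].

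## 3. Structure of the RG transformation

### 3.1. Horizontal expansion

**Lemma 3.1.** *For all $x$ and $n$,*
$$r_{n+1}\le\ell r_n,\tag{3.1}$$
$$d^n\le\partial_\phi\phi_n\le E^n\exp\Big(2E\sum_{j<n}r_j\Big).\tag{3.2}$$

*Proof.* For (3.1), apply Lemma 2.1 to $\Gamma$ with $A=\{a\}$ and $v=b$. The lower bound in (3.2) follows from (2.3).

For the upper bound, fix an interior vertex $v$ of $\Gamma_n=\Gamma[\Gamma_{n-1}]$. Sum over the interior spins of each copy of $\Gamma_{n-1}$ that does not have $v$ in its interior. Repeat this inside the remaining copy, if there is one, and continue in the same way.

By (2.1), each summed copy of $\Gamma_j$ becomes an edge with parameter $t_j$ and unimodular factors at its ends. The ratio $\zeta_v$ is unchanged. The resulting graph has at most $E$ edges of each type $j<n$. So Lemma 2.1 gives $\operatorname{artanh}|\zeta_v|\le E\sum_{j<n}r_j$.

Each fraction in (2.3) is at most $\exp(2\operatorname{artanh}|\zeta_v|)$, and $d^n+\frac12\sum_v\deg v=E^n$. ∎

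### 3.2. Böttcher coordinate and the limiting distribution

The function $\phi_1-E\phi=-\arg U_1$ is bounded on the strip. Hence $\Phi=\lim E^{-n}\phi_n$ exists and is continuous. For some constant $C_0$,
$$\Phi\circ\mathcal R=E\Phi,\qquad |E^n\Phi-\phi_n|\le C_0 .\tag{3.3}$$
Moreover, $\Phi$ is odd and nondecreasing in $\phi$, and $\Phi(\phi+\pi,-t)=\Phi(\phi,t)+\pi$. In particular $\Phi(m\pi,t)=m\pi$ for $m\in\mathbb Z$.

**Proposition 3.2.** *For $t\in[0,1)$ the limiting distribution exists, and*
$$\mu_t[\alpha,\beta]=\frac{\Phi(\beta,t)-\Phi(\alpha,t)}{2\pi}.$$
*For small $\delta$ we have $\omega_t(\delta)\le C(\log1/\delta)^{-D}$.*

*Proof.* By (2.1), $Z_n=2U_ne^{i\phi_n}(\cos\phi_n+t_n)$. Since $|t_n|<1$, there is a zero between any two consecutive solutions of $\phi_n\in\pi\mathbb Z$. This accounts for all $2E^n$ zeros. So an arc $I$ contains $|\phi_n(I)|/\pi+O(1)$ zeros, which proves the first assertion.

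If $|I|\le\delta$, then (3.1)–(3.3) give, for every $n$,
$$2\pi\mu_t(I)\le\delta\exp(2Er_0\ell^n)+2C_0E^{-n}.$$
Take the largest $n$ with $2E(r_0+1)\ell^n\le\frac12\log(1/\delta)$. The first term is then at most $\sqrt\delta$. The second is of order $(\log1/\delta)^{-D}$, because $E^{-n}=(\ell^n)^{-D}$. ∎

Thus $\Phi$ is uniformly distributed modulo $2\pi$ with respect to $\mu_t$.

**Lemma 3.3.** *For each $\eta>0$ there is $h>0$ such that $|\Phi(\phi,t)-m\pi|<h$ implies $|\phi-m\pi|<\eta$, for all $m\in\mathbb Z$ and $|t|<1$.*

*Proof.* By (3.2) and (3.3), $\Phi(\eta,t)\ge E^{-k}(d^k\eta-C_0)$. This is positive for large $k$. Now use the monotonicity and the symmetries of $\Phi$. ∎

## 4. High temperature dynamics

### 4.1. Renormalization near the top

Say that an interior vertex $v$ *resonates* at $\alpha\in\mathbb R$ if $e^{i\alpha\deg v}=-1$. Let $\mathcal A_k$ be the set of $\alpha$ at which some interior vertex of $\Gamma_k$ resonates. It is finite modulo $2\pi$ and does not contain $0$.

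**Lemma 4.1.** *Fix $k\ge1$. There are $C,N$ with the following property. Let $\tau=1-t>0$ and $0<\Delta\le1$. Suppose that $\operatorname{dist}(\phi,\mathcal A_k)\ge\Delta$ and $C\tau\le\Delta^N$. Then*
$$\Big|\phi_k-d^k\phi-\pi\sum_{v\text{ interior}}\Big\lfloor\frac{\phi\deg v+\pi}{2\pi}\Big\rfloor\Big|\le C\tau\Delta^{-N}.\tag{4.1}$$
*For $k=1$ we also have*
$$|t_1e^{i\phi_1}-e^{id\phi}|\le C\tau\Delta^{-N},\qquad 1-|t_1|\le C\tau^\ell\Delta^{-N}.\tag{4.2}$$

*Proof.* At $t=1$ the spins are independent:
$$U_k(z,1)=\prod_{v\text{ interior}}(1+z^{\deg v}),\qquad V_1(z,1)=z^dU_1(z,1).$$
On the radius $[0,e^{i\phi}]$ each factor has modulus at least $c\Delta$. Also $U_k$ and $V_k$ differ from their values at $t=1$ by $O(\tau)$. This gives the first estimate in (4.2). It also gives (4.1), because
$$\arg(1+e^{i\theta})=\theta/2-\pi\lfloor(\theta+\pi)/2\pi\rfloor .$$

By (2.1), $1-t_1^2=|U_1W_1-V_1^2|/|U_1|^2$. It remains to show that $U_1W_1-V_1^2=O(\tau^\ell)$.

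Give the edges independent parameters $t_e$, and consider the determinant of the $2\times2$ matrix of partition functions conditioned on the spins at $a$ and $b$. If the edges with $t_e\neq1$ do not connect $a$ to $b$, this matrix has rank at most one. So every monomial of the determinant in the variables $1-t_e$ involves at least $\ell$ of them. ∎

The points $(\phi,t)$ and $(\phi+\pi,-t)$ define the same weights. For $t\neq0$ put $\vartheta=\arg(te^{i\phi})$. Then (4.2) holds for both signs of $t$, with $\vartheta$ in place of $\phi$ and with $\tau=1-|t|$. In particular, after enlarging $C$, we have $\vartheta_1=d\vartheta$ modulo $2\pi$ up to an error $C\tau\Delta^{-N}$.

**Lemma 4.2.** *Let $\alpha\in\mathcal A_m$. There are $\kappa>0$ and $h_-<h_+$ such that, for all small $\tau$ and all $t\in[1-\tau,1)$,*
$$\Phi(\alpha-\tau^\kappa,t)\le h_-<h_+\le\Phi(\alpha+\tau^\kappa,t).$$

*Proof.* Choose $k\ge m$ with $\pi E^{k-m}>2C_0+2$. Since $\Gamma_k=\Gamma_{k-m}[\Gamma_m]$, at least $E^{k-m}$ of its interior vertices resonate at $\alpha$.

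Apply (4.1) with $\Delta=\tau^\kappa$ and $\kappa=1/(2N)$. As $\tau\to0$, the numbers $\phi_k(\alpha\pm\tau^\kappa,t)$ tend, uniformly in $t$, to limits $c_\pm$ with $c_+-c_-\ge\pi E^{k-m}$. By (3.3) we can take $h_\pm=E^{-k}(c_\pm\mp(C_0+1))$. ∎

### 4.2. Flat intervals

Fix $t$. Call a compact interval $J$ of angles *$(n,\eta,\tau)$-flat* if $1-|t_n|\le\tau$ on $J$ and $|\phi_n(J)|\ge\eta$. If $\tau<1$, then $\vartheta_n-\phi_n$ is constant on $J$.

**Corollary 4.3.** *For each $\eta>0$ there are $c,\kappa>0$ with the following property. If $\tau$ is small enough in terms of $\eta$, then every $(n,\eta,\tau)$-flat interval contains an interval $I$ with $|I|\le2\tau^\kappa$ and $\mu_t(I)\ge cE^{-n}$.*

*Proof.* Some interior vertex of $\Gamma_m$ has valence at least $d^{m-1}$. So we can fix $m$ such that $\mathcal A_m$ meets the middle third of every interval of length $\eta$.

For a suitable $\alpha\in\mathcal A_m$, let $I$ be the subinterval on which $\vartheta_n$ runs over $[\alpha-\tau^\kappa,\alpha+\tau^\kappa]$. By (3.2), $|I|\le2\tau^\kappa$. By Lemma 4.2, the function $E^n\Phi=\Phi\circ\mathcal R^n$ increases on $I$ by at least $h_+-h_-$. The constants are uniform because $\mathcal A_m$ is finite modulo $2\pi$. ∎

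**Lemma 4.4.** *For each $\eta\in(0,1]$ there are $\varepsilon,c,\tau_0>0$ with the following property. For every $k\geq 0$, every $(n,\eta,\tau_0)$-flat interval $J$ contains at least $cd^k$ disjoint $(n+k,\varepsilon,e^{-\ell^k})$-flat intervals.*

*Proof.* Let $\Theta$ be the middle half of an interval of length $\eta$ covered by $\vartheta_n(J)$. For $0\le j\le k$ put
$$\varepsilon_j=\varepsilon\big((2/3)^j+(2/3)^{k-j}\big).$$
Then $\varepsilon_j\le2\varepsilon$, $\ \varepsilon_{j+1}\le\frac32\varepsilon_j$, $\ \varepsilon_k\ge\varepsilon$ and $\sum\varepsilon_j\le6\varepsilon$.

Call $\beta\in\Theta$ *good* if $\operatorname{dist}(d^j\beta,\mathcal A_1)\ge2\varepsilon_j$ for all $j<k$. Multiplication by $d$ preserves Lebesgue measure on the circle, so the other points of $\Theta$ have measure $O(\varepsilon)$. Fix $\varepsilon$, independently of $k$, so small that the good points have measure at least $\eta/4$, and so that $8\varepsilon\le\eta$ and $4d\varepsilon<\pi$.

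Define $\tau_{j+1}=C\tau_j^\ell\varepsilon_j^{-N}$, with $C,N$ from (4.2). Since $\varepsilon_j\ge\varepsilon(2/3)^j$, we have
$$\log(1/\tau_j)\ge\ell^j\big(\log(1/\tau_0)-C'\big),$$
with $C'$ independent of $j$ and $k$. So for small $\tau_0$ we have $\tau_j\le e^{-\ell^j}$ and $C\tau_j\varepsilon_j^{-N}\le\varepsilon_j/2$ for all $j$.

For a good $\beta$ we construct intervals $J\supset J_0\supset\dots\supset J_k$ with two properties. On $J_j$ we have $1-|t_{n+j}|\le\tau_j$, and a lift of $\vartheta_{n+j}$ runs over $[d^j\beta-\varepsilon_j,d^j\beta+\varepsilon_j]$.

The interval $J_0$ exists because $\varepsilon_0\le\eta/4$. On $J_j$, (4.2) applies with $\Delta=\varepsilon_j$. It gives $1-|t_{n+j+1}|\le\tau_{j+1}$. It also shows that a lift of $\vartheta_{n+j+1}$ covers the neighbourhood of $d^{j+1}\beta$ of radius $(d-\frac12)\varepsilon_j\ge\varepsilon_{j+1}$. This defines $J_{j+1}$. The last interval $J_k$ is $(n+k,\varepsilon,e^{-\ell^k})$-flat.

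Suppose that the last intervals for $\beta$ and $\beta'$ meet. Then $|\beta-\beta'|\le4\varepsilon$, and $d^j(\beta-\beta')$ is within $4\varepsilon$ of $2\pi\mathbb Z$ for all $j\le k$. Since $4d\varepsilon<\pi$, induction gives $|d^k(\beta-\beta')|\le4\varepsilon$. It remains to choose $cd^k$ good points at mutual distances greater than $4\varepsilon d^{-k}$. ∎

**Proposition 4.5.** *Let $J$ be $(n,\eta,\tau_0)$-flat, with $\tau_0=\tau_0(\eta)$ as above. Then both lower bounds in part (1) of the physical version hold for the restriction of $\mu_t$ to $J$.*

*Proof.* By Lemma 4.4 and Corollary 4.3, for each large $k$ the interval $J$ contains $cd^k$ disjoint intervals of length at most $2e^{-\kappa\ell^k}$ and mass at least $cE^{-k}$. We keep at most $d^k$ of them.

Take the least large $k$ with $2d^ke^{-\kappa\ell^k}\le\delta$. Then $\ell^k\asymp\log(1/\delta)$. A single interval has mass at least $c\ell^{-kD}$. Their union has length at most $\delta$ and mass at least $c(d/E)^k=c\ell^{-k\gamma}$. ∎

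### 4.3. The zero-field line

The line $\phi=0$ is invariant. On it, $t_1=(1-\langle\sigma_a\sigma_b\rangle)/(1+\langle\sigma_a\sigma_b\rangle)$, where $\langle\sigma_a\sigma_b\rangle$ is the zero-field spin correlation in $\Gamma$. By Griffiths' inequality [G], this correlation is nondecreasing in the coupling, so $t_1$ is nondecreasing in $t\in[0,1)$. By (4.2), $t=1$ is attracting. Hence the set of $t\in[0,1)$ with $t_n(0,t)\to1$ is an interval $(t_c,1)$ with $t_c<1$.

Put $\eta_*=\frac12\operatorname{dist}(0,\mathcal A_1)$.

**Lemma 4.6.** *Let $t>t_c$. For every $\tau>0$ there are $n$ and an interval $J=[0,\delta]$ such that $t_n\ge1-\tau$ on $J$ and $\phi_n(J)\supset[0,\eta_*]$.*

*Proof.* We may assume that $\tau$ is small. By (4.2), the box $B=[0,\eta_*]\times[1-\tau,1)$ is then mapped into $\{t\ge1-\tau\}$.

Choose $n_0$ with $t_{n_0}(0,t)>1-\tau$, and then $\delta$ with $\mathcal R^{n_0}(J\times\{t\})\subset B$. By (3.2) there is a first $n\ge n_0$ with $\phi_n(\delta,t)\ge\eta_*$. The images of $J$ at times $n_0,\dots,n-1$ lie in $B$, so this $n$ works. ∎

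Propositions 3.2 and 4.5 and Lemma 4.6 prove part (1) of the physical version.

## 5. Generalized diamonds

Let $\Gamma$ consist of paths of lengths $\ell=\ell_1\le\dots\le\ell_d$. In view of (3.2), our aim is to find the tail of
$$\Sigma=\sum_{n\ge0}r_n .$$
Primes denote images under $\mathcal R$.

### 5.1. Elliptic and hyperbolic points

Let $x^{(i)}=(\phi^{(i)},t^{(i)})$ be the image of $x$ under the renormalization of the $i$-th path. Then
$$\phi'=\sum_i\phi^{(i)},\qquad t'=\prod_i t^{(i)}.$$
Associate with $x$ the transfer matrix
$$X=\frac1{\sqrt{1-t^2}}\begin{pmatrix}e^{-i\phi}&t\\ t&e^{i\phi}\end{pmatrix},\qquad \det X=1,\qquad y:=\tfrac12\operatorname{tr}X=\cos\phi\cosh r .$$
The matrix of $x^{(i)}$ is $X^s$, where $s=\ell_i$. Let $T_s$ be the Chebyshev polynomial, and let $Q_s$ be its derivative divided by $s$. Then $X^s=T_s(y)I+Q_s(y)(X-yI)$, so
$$y^{(i)}=T_s(y),\qquad \sinh r^{(i)}=|Q_s(y)|\sinh r,\qquad \tan\phi^{(i)}=\frac{yQ_s(y)}{T_s(y)}\tan\phi .\tag{5.1}$$

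Call $x$ *hyperbolic* if $|y|>1$, and *elliptic* otherwise. The points $x$ and $x^{(i)}$ have the same type. Put
$$\psi=\arccos|t|,\qquad \chi=\operatorname{dist}(\phi,\tfrac\pi2+\pi\mathbb Z),\qquad \sigma=\operatorname{dist}(\phi,\tfrac\pi2\mathbb Z).$$
Since $|y|=\sin\chi/\sin\psi$, the point $x$ is hyperbolic exactly when $\chi>\psi$. From $\cos\psi'=\prod\cos\psi^{(i)}$ we get
$$\max_i\psi^{(i)}\le\psi'\le\sum_i\psi^{(i)}.\tag{5.2}$$

**Lemma 5.1.**

(a) *If $x$ is elliptic, then $r'\le r+\log\ell$ and $\sigma'\le d\psi'$.*

(b) *Let $x$ be hyperbolic, with $\phi=m\pi+\xi$ and $|\xi|<\pi/2$. Then $\phi^{(i)}=\ell_im\pi+\xi^{(i)}$, where $\xi^{(i)}$ has the sign of $\xi$, and*
$$|\xi^{(i)}|<\pi/2,\qquad |\xi|\le|\xi^{(i)}|\le\ell_i|\xi|,\qquad \psi^{(i)}\le\psi .$$

(c) *Let $x$ be hyperbolic, with $0<\sigma\le\pi/(8E)$ and $\psi\le\pi/(8E)$. Then $x'$ is hyperbolic, $\sigma'\le E\sigma$ and $\psi'\le d\psi$. The multiple of $\pi/2$ nearest to $\phi'$, and the side of it on which $\phi'$ lies, are determined by the same data for $\phi$.*

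*Proof.* (a) On $[-1,1]$ we have $|Q_\ell|\le\ell$, so $r'\le r^{(1)}\le r+\log\ell$. Also $\sigma'\le\sum\chi^{(i)}\le\sum\psi^{(i)}\le d\psi'$.

(b) The horizontal segment from $(m\pi,t)$ to $x$ consists of hyperbolic points. Along it $y^{(i)}\neq0$, so $|\xi^{(i)}|$ stays below $\pi/2$. Write $|y|=\cosh u$. The factor multiplying $\tan\phi$ in (5.1) is $\tanh(su)/\tanh u\in[1,s]$, and $|Q_s(y)|\ge1$. The inequalities follow.

(c) By (5.2) and (b), $\psi'\le d\psi\le\pi/8$.

If $\sigma=|\xi|$, then $\phi'=Em\pi+\sum\xi^{(i)}$. The sum has the sign of $\xi$ and modulus at most $E\sigma\le\pi/8$. So $\chi'\ge3\pi/8>\psi'$.

If $\sigma=\chi$, then $\phi'=Em\pi\pm(d\pi/2-\sum\chi^{(i)})$, with $0<\sum\chi^{(i)}\le d\sigma\le\pi/8$. For even $d$ we again have $\chi'\ge3\pi/8$. For odd $d$ we have $\chi'=\sum\chi^{(i)}>\sum\psi^{(i)}\ge\psi'$. ∎

### 5.2. Basic intervals and runs

Fix $t\in[0,1)$. A *basic interval of level $n$* is an interval on which $\phi_n$ runs over some $[m\pi,(m+1)\pi]$. Since $\Phi(m\pi,\cdot)=m\pi$, it has mass $E^{-n}/2$. It is the union of $E$ basic intervals of level $n+1$. We discard the countably many endpoints.

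A *run* of an orbit is a maximal set $\{j,\dots,j+k-1\}$ of consecutive times at which the orbit is hyperbolic. We call $k$ its length.

**Lemma 5.2.** *Let $I$ be a basic interval of level $j$, and let $u\ge0$. Consider the points of $I$ for which a run of length $k$ starts at time $j$, with $r_j\ge u$. They lie in at most $Cd^ke^{-cu}$ basic intervals of level $j+k$. Almost surely, all runs are finite.*

*Proof.* Call the intervals $[m\pi/2,(m+1)\pi/2)$ *cells*. The cell of $\phi_n$ determines the basic interval of level $n$.

By Lemma 5.1(b), at a hyperbolic time the cell of $\phi_n$ leaves at most $d$ choices for the cell of $\phi_{n+1}$. This gives the bound $2d^k$. Since $d<E$, infinite runs have measure zero. The bound $2d^k$ also settles the case $j=0$, since $r_0$ is fixed.

If $j\ge1$, the point $x_{j-1}$ is elliptic. So $\sigma_j\le d\psi_j$, and $\psi_j\le\pi e^{-u}$. Lemma 5.1(c) therefore applies during the first $k_0$ steps, where $k_0\ge0$ and $k_0\ge u/\log E-C$.

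Hence $k\ge k_0$, and there are at most four possibilities for the cell of $\phi_{j+k_0}$. The number of basic intervals is at most $4d^{k-k_0}$. ∎

### 5.3. Falling to the bottom

Every nonempty set $S$ contributing to $U_1$ or $V_1$ has at least two boundary edges. Thus $t'=O(t^2)$ and $\phi'=E\phi+O(t^2)$ as $t\to0$. Consequently $\Phi=\phi+O(t^2)$. Fix $r_*>0$ such that $r'\le r/2$ whenever $r\le r_*$.

**Lemma 5.3.** *There is $p$ such that every basic interval of level $n$ contains a basic interval of level $n+p$ on which $r_{n+p}\le r_*$.*

*Proof.* On the given interval, each angle $\phi^{(i)}(x_n)$ is increasing. This follows from (2.3) applied to a path of copies of $\Gamma_n$. The angle $\phi^{(1)}(x_n)$ runs over some $[\ell m\pi,\ell(m+1)\pi]$.

Fix a small $\eta$, and let $I$ be the subinterval on which this angle is within $\eta$ of $(\ell m+1)\pi$. By Lemma 5.1(b), $x_n$ is elliptic on $I$. So $\psi^{(1)}\ge\chi^{(1)}\ge\pi/2-\eta$ there, and $|t_{n+1}|\le\eta$. For small $\eta$ this gives $r_{n+1}\le r_*$ on $I$.

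On $I$ the angle $\phi_{n+1}$ increases by at least $2\eta$. Hence $E^{n+1}\Phi$ increases by at least $2\eta-O(\eta^2)\ge\eta$. So $I$ contains a basic interval of level $n+p$, with $p$ depending only on $\eta$ and $E$. ∎

Let $\nu(\phi)$ be the least $n$ such that $r_n\le r_*$ on the whole basic interval of level $n$ containing $\phi$. The set $\{\nu>n\}$ is a union of basic intervals of level $n$. By Lemma 5.3 there is $q<1$ such that
$$\mu_t(\nu>n+m\mid I)\le Cq^m\tag{5.3}$$
for every basic interval $I$ of level $n$.

**Proposition 5.4.** *For $\lambda\ge1$ we have $\mu_t\{\Sigma>\lambda\}\le C\lambda^{-\gamma}$.*

*Proof.* Suppose that a run of length $k$ starts at a time $j<\nu$. Put
$$u=\lfloor r_j\rfloor,\qquad m=\max(\nu-j-k,0),\qquad Y_j=(u+1)(m+1)\ell^k.$$
For all other $j$ put $Y_j=0$.

Let $n<\nu$, and consider the last run starting at or before $n$. By (3.1) and Lemma 5.1(a) there are three cases.

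- If $n\le j+k$, then $r_n\le(u+1)\ell^{n-j}$.
- If $n>j+k$, then $r_n\le(u+1)\ell^k+\nu\log\ell$. For each run this concerns at most $m$ values of $n$.
- If there is no such run, then $r_n\le r_0+\nu\log\ell$.

The terms with $n\ge\nu$ add up to at most $2r_*$. Therefore
$$\Sigma\le C(1+\nu^2)+2\sum_jY_j.\tag{5.4}$$

Fix $j,u,k,m$. Apply successively (5.3) up to time $j$, Lemma 5.2 from time $j$ to time $j+k$, and (5.3) after time $j+k$. The probability that a run with these data occurs is at most
$$Cq^j\cdot e^{-cu}(d/E)^k\cdot q^m .$$
Since $(d/E)^k=\ell^{-k\gamma}$, summing over $k$ first gives
$$\mu_t\{Y_j>\lambda\}\le Cq^j\sum_{u,m\ge0}e^{-cu}q^m\Big(\frac{(u+1)(m+1)}{\lambda}\Big)^{\gamma}\le Cq^j\lambda^{-\gamma}$$
for every $\lambda>0$.

If $\sum Y_j>\lambda$, then $Y_j>\lambda/(2(j+1)^2)$ for some $j$. This has probability at most $C\lambda^{-\gamma}\sum_j(j+1)^{2\gamma}q^j$. Finally, $\mu_t\{\nu^2>\lambda\}\le Cq^{\sqrt\lambda}$. The result follows from (5.4). ∎

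### 5.4. Proof of part (2) of the physical version

The set $O_t=\{\phi:t_n\to0\}$ is open, and the series $\Sigma$ converges locally uniformly on it. By (5.3), $\mu_t(O_t)=1$. By (3.2), $\Phi(\cdot,t)$ is locally Lipschitz on $O_t$. So $\mu_t$ is absolutely continuous, and
$$\rho_t\le e^{2E\Sigma}\quad\text{almost everywhere on }O_t.\tag{5.5}$$
Proposition 5.4 now gives $\mu_t\{\log\rho_t>\lambda\}\le C\lambda^{-\gamma}$.

For every $\lambda$ and $\delta$,
$$\omega_t^*(\delta)\le\mu_t\{\log\rho_t>\lambda\}+e^\lambda\delta .$$
Take $\delta=e^{-2\lambda}$. The upper bound for the tail then gives the upper bound for $\omega_t^*$. For $t>t_c$, the lower bound for $\omega_t^*$ from part (1) gives the lower bound for the tail. The integrability criterion follows by integrating the tail. ∎

**Remark 5.5.** For generalized diamonds the threshold $t_c$ is exact. Indeed, $|Q_s(y)|\le Q_s(\cosh r)$, so $|t_n(\phi,t)|\le t_n(0,t)\le t_c$ when $0\le t\le t_c$. Then (3.2) and (3.3) give $\omega_t(\delta)\le\delta e^{Cn}+CE^{-n}$ for all $n$. So $\mu_t$ is Hölder continuous for $t\le t_c$.

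## 6. Dynamics for the DHL

Here $E=4$, $d=\ell=2$ and $\mathcal A_1=\pi/2+\pi\mathbb Z$. Write $\hat x$ for $x^{(1)}=x^{(2)}$. By (5.1),
$$\phi'=2\hat\phi,\qquad \hat y=2y^2-1,\qquad \sinh\hat r=2|y|\sinh r .$$
Since $e^{2r'}=\cosh2\hat r$, we have $r'\ge\hat r-1$. Since $\phi'=4\phi-2\arg(1+t^2e^{2i\phi})$,
$$0\le\phi'\le4\phi\qquad\text{for }0\le\phi\le\pi/2.\tag{6.1}$$

A midpoint $v$ of the outer diamond of $\Gamma_{n+1}$ has $\zeta_v=t_n^2e^{2i\phi_n}$. The upper left entry of $X^2$ shows that $|1+t^2e^{2i\phi}|=(1-t^2)\cosh\hat r$. Keeping only the term of $v$ in (2.3), we obtain
$$\partial_\phi\phi_{n+1}\ge\frac{\cosh^2r_n}{\cosh^2\hat r_n}.\tag{6.2}$$

### 6.1. Doubly exponential expansion

We prove part (1) of the dynamical version. Lemma 3.1 shows that the upper limit never exceeds $\log2$.

Take a large integer $m_1$. Put $m_{i+1}=m_i^2$ and $n_i=m_1+\dots+m_i$, with $n_0=0$. Choose $\phi$ so that
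$$\Phi(\phi,t)=\pi\sum_{i\ge1}4^{-n_i}.$$
Let $\xi_n\in[0,\pi)$ be $\phi_n$ reduced modulo $\pi$. Since $\mathcal R(\phi+\pi,t)=\mathcal R(\phi,t)+(4\pi,0)$, we may replace $x_n$ by $(\xi_n,t_n)$.

By Lemma 3.3, $\lfloor\phi_n/\pi\rfloor=\lfloor4^n\Phi/\pi\rfloor$. Hence $\hat\phi_n=\xi_{n+1}/2$, except at the times $n=n_i-1$, when $\hat\phi_n=\pi/2+\xi_{n_i}/2$.

*The ascent.* By Lemma 3.3 there is an absolute constant $p\ge2$ such that $\xi_n\le\pi/4$ for $n_{i-1}\le n\le n_i-p$. At these times $|y|\ge\cosh r/\sqrt2$, so $r_{n+1}\ge2r_n-2$.

At the remaining times $n\le n_i-2$ we have $\hat y\ge0$. So $|y|\ge1/\sqrt2$ and $r_{n+1}\ge r_n-1$. Consequently,
$$r_{n_{i-1}}\ge3\quad\Longrightarrow\quad r_{n_i-1}\ge2^{m_i-p}-p.\tag{6.3}$$

For $i=1$, use $t>t_c$ to choose $k$ with $r_k(0,t)>3$. If $m_1$ is large, then $\phi$ is close to $0$, so $r_k(\phi,t)\ge3$. Starting the ascent at time $k$ gives $r_{n_1-1}\ge2^{m_1-k-p}-p$, which is large.

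*The resonance.* Let $n=n_i-1$ and suppose that $r_n\ge4$. By Lemma 3.3, $\xi_{n_i}\le\eta$, where $\eta$ is as small as we wish if $m_1$ is large. On the other hand, the orbit of $\xi_{n_i}$ passes $\pi$ within $m_{i+1}$ steps. So (6.1) gives $\xi_{n_i}\ge\frac\pi24^{-m_{i+1}}$.

By Lemma 5.1(b), $x_n$ is elliptic, and therefore
$$\cosh\hat r_n=\frac{|\hat y_n|}{\sin(\xi_{n_i}/2)}\le2\cdot4^{m_{i+1}}.$$
If $|y_n|\ge1/2$, then $\hat r_n\ge r_n$. Otherwise $|\hat y_n|\ge1/2$, and $\cosh\hat r_n\ge1/\eta$. In both cases $r_{n_i}\ge3$.

By induction, the conclusion of (6.3) holds for all $i\ge2$. Now (6.2) gives
$$\log\partial_\phi\phi_{n_i}\ge2^{m_i-p}-Cm_i^2 .$$
Since $n_i/m_i\to1$, the upper limit equals $\log2$. ∎

### 6.2. Hairs and tongues

We prove part (2) of the dynamical version. By symmetry it suffices to treat the interval $(\phi,\phi+\delta)$.

We use the invariant algebraic cone field of [BLR1, §6.1]. It implies that the images of horizontal lines satisfy $|dt_n|\le\sqrt{1-t_n^2}\,d\phi_n$, that is, $|d\psi_n|\le d\phi_n$.

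Let $t_n\to1$. We first claim that there is $\Delta\in(0,1]$ with the following property. For every $k$ there are arbitrarily large $n$ such that $\chi_n,\dots,\chi_{n+k}\ge2\Delta$.

This is clear if $\liminf\chi_n>0$. Otherwise $\chi_n\to0$ along a subsequence. We have $\hat\chi\le\chi$ at hyperbolic points and $\hat\chi\le\psi'$ at elliptic points. So along the subsequence
$$\operatorname{dist}(\phi_{n+1},\pi\mathbb Z)\le2\max(\chi_n,\psi_{n+1})\to0 .$$
By (6.1), the next $k$ iterates also stay near $\pi\mathbb Z$. This proves the claim.

Fix $\eta<\Delta$, small in terms of $\Delta$, and then $k$ with $2^{1-k}\eta^2\le\tau_0(\eta/2)$. Take $n$ as in the claim, so large that $\psi_n\le\eta$ and $2^n\delta>\eta$. Let $J_0\subset[\phi,\phi+\delta)$ be the interval starting at $\phi$ with $|\phi_n(J_0)|=\eta$. By the cone condition, $\psi_n\le2\eta$ on $J_0$, so $1-t_n\le2\eta^2$ there.

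Suppose that $j<k$ and that $J_j$ starts at $\phi$, with $|\phi_{n+j}(J_j)|=\eta$ and $1-t_{n+j}\le2^{1-j}\eta^2$ on $J_j$. Its image at time $n+j$ is at distance at least $\Delta$ from $\mathcal A_1$. By Lemma 4.1, on $J_j$ we have
$$1-t_{n+j+1}\le2^{-j}\eta^2,\qquad |\phi_{n+j+1}(J_j)|\ge2\eta-O(\eta^2)\ge\eta .$$
Truncating $J_j$ gives $J_{j+1}$.

The part of $J_k$ that covers the second half of $\phi_{n+k}(J_k)$ is a compact subinterval of $(\phi,\phi+\delta)$. It is $(n+k,\eta/2,\tau_0(\eta/2))$-flat. By Proposition 4.5, $\rho_t$ is unbounded on it.

By (5.5), $\rho_t$ is bounded on compact subsets of $O_t$. Hence no open interval with endpoint $\phi$ is contained in $O_t$. But every boundary point of a stable tongue below the top is the endpoint of such an interval. ∎

## 7. A lattice with a singular distribution

Let $H$ be the chain with vertices $a,u,v,b$, in which $au$ and $uv$ are single edges and $vb$ is a double edge. Let $\Gamma$ be the union of $H$ and a second copy of $H$ running from $b$ to $a$. This is a hexagon with two opposite edges doubled. It is 2-connected, and a half-turn interchanges $a$ and $b$. We have $E=8$ and $d=\ell=3$.

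The point of the example is that $u$ and $v$, of valences $2$ and $3$, never resonate together.

**Lemma 7.1.** *For $t\in[0,1)$ and all $\phi$, we have $t_1\ge0$ and $1-t_1\le C(1-t)$, with $C$ independent of $t$.*

*Proof.* The matrix of partition functions of $H$, conditioned on the spins at $a$ and $b$, is
$$\begin{pmatrix}1&tz\\ tz&z^2\end{pmatrix}^2\begin{pmatrix}1&t^2z^2\\ t^2z^2&z^4\end{pmatrix}=\begin{pmatrix}F&G\\ z^8\bar G&z^8\bar F\end{pmatrix}.$$
So $U_1=F^2$ and $V_1=z^8|G|^2$, and therefore $t_1=|G|^2/|F|^2\ge0$. Taking determinants gives
$$1-t_1=\frac{(1-t^2)^2(1-t^4)}{|F|^2}.$$

Pinning $u$ turns $F$ into $1+t^3z^3$, and pinning $v$ turns it into $1+t^2z^2$. Both vertices are adjacent to a marked vertex, so Lemma 2.1 gives
$$|F|\ge(1-t)\max\big(|1+(tz)^3|,\ |1+(tz)^2|\big)\ge c(1-t).$$
The last step holds because $1+w^2$ and $1+w^3$ have no common zero. ∎

*Proof of part (3) of the physical version.* Put $L_n=-\log(1-t_n)$. Let $h$ correspond to $\eta_*$ in Lemma 3.3. By Lemma 7.1 and (4.2), there is a constant $K$ with two properties:

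- $L_{n+1}\ge L_n-K$ always;
- $L_{n+1}\ge2L_n$ if $L_n\ge K$ and $\operatorname{dist}(\Phi(x_n),2\pi\mathbb Z)<h$.

Let $\theta=\Phi(x)$, so that $\Phi(x_n)=8^n\theta$. Let $n_1<n_2<\cdots$ be the times at which $8^n\theta$ is within $h$ of $2\pi\mathbb Z$. By the ergodic theorem, for almost every $\theta$ there is $M=M(\theta)\ge1$ with $n_i\le Mi$ for all $i$.

Suppose that $L_0\ge L(\theta):=2+4KM$. The two properties give, by induction,
$$L_{n_i}\ge2^i+KM(i+2).$$
Hence $L_n\ge2^i$ for $n_i\le n\le n_{i+1}$, and so $L_n/n\to\infty$.

Let $\Omega_t=\{\phi:L_n/n\to\infty\}$. The coordinate $\Phi$ is uniformly distributed under $\mu_t$, and $L(\theta)$ is finite almost everywhere. Since $L_0\to\infty$ as $t\to1$, we get $\mu_t(\Omega_t)\to1$.

Now let $t>t_c$ be arbitrary. Choose $\tau$ so small that $L(\theta)\le\log(1/\tau)$ on a subset of $[0,h]$ of positive measure. On the interval $J$ of Lemma 4.6 we have $L_n\ge\log(1/\tau)$, and $8^n\Phi$ covers $[0,h]$. Applying the preceding argument to $x_n$ gives $\mu_t(\Omega_t)>0$.

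It remains to find a set of dimension zero that carries $\mu_t|_{\Omega_t}$. Take $\alpha=\pi/2\in\mathcal A_1$, and $\kappa,h_\pm$ from Lemma 4.2. For $\mu_t$-almost every $\phi$, we have $\Phi(x_n)\in(h_-,h_+)+2\pi\mathbb Z$ for infinitely many $n$. If also $\phi\in\Omega_t$, then at all large such times Lemma 4.2 gives
$$\operatorname{dist}(\phi_n,\alpha+2\pi\mathbb Z)\le e^{-\kappa L_n}.$$
By (3.2), $\phi$ is then within $e^{-\kappa L_n}$ of one of the $8^n$ points of the circle at which $\phi_n\in\alpha+2\pi\mathbb Z$.

Thus, for every $B>0$, the point $\phi$ lies within $e^{-Bn}$ of one of these $8^n$ points for infinitely many $n$. The set of points with this property has Hausdorff dimension at most $(\log8)/B$. Letting $B\to\infty$ completes the proof. ∎

## Appendix. Open problems

**Problem A.1 (Absolute continuity).** Parts (2) and (3) of the physical version show that absolute continuity depends on the generating graph. We do not have a general criterion. For which $\Gamma$ is $\mu_t$ absolutely continuous at all $t<1$?

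**Problem A.2 (Low temperatures).** For a general $\Gamma$ and $t\le t_c$ we have proved only the upper bound of Proposition 3.2. Is $\mu_t$ always Hölder continuous in this range, as in Remark 5.5?

## References from dynamics and complex geometry

[BLR1] P. Bleher, M. Lyubich, R. Roeder, *Lee–Yang zeros for the DHL and 2D rational dynamics, I. Foliation of the physical cylinder*, J. Math. Pures Appl. 107 (2017), 491–590. Section and problem numbers refer to the 2010 preprint, arXiv:1009.4691.

[BLR2] P. Bleher, M. Lyubich, R. Roeder, *Lee–Yang–Fisher zeros for the DHL and 2D rational dynamics, II. Global pluripotential interpretation*, J. Geom. Anal. 30 (2020), 777–833.

[CHJR] I. Chio, C. He, A. L. Ji, R. Roeder, *Limiting measure of Lee–Yang zeros for the Cayley tree*, Comm. Math. Phys. 370 (2019), 925–957.

[DeS] J. De Simoi, *Potts models on hierarchical lattices and renormalization group dynamics II: examples and numerical results*, arXiv:0711.4610.

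[KR] S. Kaschner, R. Roeder, *Superstable manifolds of invariant circles and codimension-one Böttcher functions*, Ergodic Theory Dynam. Systems 35 (2015), 152–175.

## References from mathematical physics

[A] T. Asano, *Theorems on the partition functions of the Heisenberg ferromagnets*, J. Phys. Soc. Japan 29 (1970), 350–359.

[BO] A. N. Berker, S. Ostlund, *Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering*, J. Phys. C 12 (1979), 4961–4975.

[BZ] P. Bleher, E. Žalys, *Asymptotics of the susceptibility for the Ising model on the hierarchical lattices*, Comm. Math. Phys. 120 (1989), 409–436.

[CS] W. Craig, B. Simon, *Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices*, Comm. Math. Phys. 90 (1983), 207–218.

[G] R. B. Griffiths, *Correlations in Ising ferromagnets. I*, J. Math. Phys. 8 (1967), 478–483.

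[LY] T. D. Lee, C. N. Yang, *Statistical theory of equations of state and phase transitions. II*, Phys. Rev. 87 (1952), 410–419.

[R] D. Ruelle, *Extension of the Lee–Yang circle theorem*, Phys. Rev. Lett. 26 (1971), 303–304.
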